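\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{C}(S^{n-1},e)}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Convolution Representation\\[1mm] of Blaschke-Minkowski Homomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize \noindent {\bf Abstract.} Schuster proved that a continuous, rotation intertwining map which takes Blaschke sums of convex bodies to Minkowski sums is given by convolving the surface area measure with a weakly positive continuous zonal function. We prove this theorem without spherical harmonics and without valuations. The generating function is read off from the images of two fixed bodies. A single Blaschke sum identity then yields the representation, and double cones yield weak positivity and uniqueness.
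\end{quote}

\section{Introduction and Statement of the Main Result}

Throughout, $n\ge 3$. We write $\K^n$ for the space of nonempty compact convex subsets of $\R^n$ with the Hausdorff metric, $\K^n_0$ for the bodies with interior points, and $[\K^n_0]$ for their translation classes. Maps on $[\K_0^n]$ are regarded as translation invariant maps on $\K_0^n$. The support function $h(K,v)=\max\{v\cdot x:x\in K\}$ is considered on the unit sphere $S^{n-1}$, and $S_{n-1}(K,\cdot)$ is the surface area measure of $K$. Adding support functions gives the Minkowski sum $K+L$. Adding surface area measures gives the Blaschke sum $K\,\#\,L$ of $K,L\in[\K^n_0]$.

The study of additive maps of convex bodies that commute with rotations goes back to Schneider \cite{Sch74a,Sch74b}, who treated Minkowski addition. Kiderlen \cite{Kid06} obtained representation theorems for endomorphisms with respect to either addition. Schuster \cite{Schu07} introduced the following class of maps, which links the two additions and contains the projection body operator.

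\begin{definition}
A Blaschke-Minkowski homomorphism is a continuous map $\Phi:[\K^n_0]\to\K^n$ such that, for $K,L\in[\K^n_0]$ and $\vartheta\in SO(n)$,
\[\Phi(K\,\#\,L)=\Phi K+\Phi L\qquad\text{and}\qquad\Phi(\vartheta K)=\vartheta\Phi K.\]
\end{definition}

Fix a pole $e\in S^{n-1}$. Let $\Z$ be the space of continuous functions on $S^{n-1}$ that are zonal, that is, invariant under the rotations fixing $e$. A function on $S^{n-1}$ is \emph{weakly positive} if it becomes nonnegative after a suitable linear function is added. The main theorem of \cite{Schu07}, including the extension to $\K^n$ that is part of its statement, reads as follows. The convolution $\ast$ is defined in (\ref{conv}) below.

\begin{theorem}[Schuster]\label{main}
Every Blaschke-Minkowski homomorphism $\Phi$ has a unique continuous extension to $\K^n$, again denoted by $\Phi$. There is a weakly positive $g\in\Z$ such that
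\begin{equation}\label{rep}
h(\Phi K,\cdot)=S_{n-1}(K,\cdot)\ast g,\qquad K\in\K^n,
\end{equation}
and (\ref{rep}) determines $g\in\Z$ up to addition of a linear function.
\end{theorem}

The proof in \cite{Schu07} has four stages. Spherical harmonics and Schur's lemma show that $\Phi$ is a multiplier transformation. The multipliers are used to extend $\Phi$ to $\K^n$. The extension is a valuation, so McMullen's classification \cite{McM80} of continuous translation invariant valuations of degree $n-1$ supplies $g$. Finally, weak positivity is derived from a criterion going back to Schneider \cite{Sch74b} and Kiderlen \cite{Kid06}, which is proved by means of relative inradii and approximate identities.

Representations like (\ref{rep}) have since been found for valuations of other degrees, by Schuster and Wannerer \cite{SW18} and Dorrek \cite{Dor17}, and for zonal real valued valuations by Knoerr \cite{Kno24} and by Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO24}. All of these results start from a valuation on $\K^n$, so the extension of $\Phi$ has to be available before they can be applied. We are not aware of an earlier proof of Theorem \ref{main} that avoids valuation theory.

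The purpose of this article is to give such a proof. We complete each point mass $\delta_u$ to a surface area measure $\mu_u$ by adding a density that is affine in $u$. When the $\mu_u$ are summed over the facets of a polytope $P$, the linear parts cancel, and what remains is the surface area measure of the Blaschke sum of $P$ and a ball. Applying $\Phi$ gives (\ref{rep}) for $P$. The function $g$ that arises is a support function minus a constant, so its continuity needs no proof, and the extension of $\Phi$ follows from (\ref{rep}). Apart from Minkowski's theorem, on which the definition of $\#$ already rests, only the basic facts listed in Section 2 are used.

Three ingredients are taken from earlier work. The decomposition of a point mass minus its linear part into two surface area measures (compare Weil \cite{Wei80}) occurs in \cite[Lemma 4.6]{Schu07}. There it is combined with the finished theorem to show that $g$ is a difference of support functions, whereas here it defines $g$. The Steiner point argument for $o\in\Phi K$ is the one in \cite{Schu07}. Testing zonal functionals on cones is a device of \cite{Kno24} and \cite[Section 2.1]{BHO24}.

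\section{Spherical Convolution and Convex Bodies}

Let $\sigma$ be the rotation invariant probability measure on $S^{n-1}$. Rotations act on functions by $(\vartheta f)(v)=f(\vartheta^{-1}v)$ and on measures by taking images. Since $n\geq 3$, each $f\in\Z$ has the form $f(v)=\Lambda f(e\cdot v)$ with a unique continuous function $\Lambda f$ on $[-1,1]$. The convolution of a finite measure $\mu$ on $S^{n-1}$ with $f$ is
\begin{equation}\label{conv}
(\mu\ast f)(v)=\int_{S^{n-1}}\Lambda f(u\cdot v)\,d\mu(u),\qquad v\in S^{n-1}.
\end{equation}
For every continuous function $F$ on $[-1,1]$ and all $u\in S^{n-1}$,
\begin{equation}\label{moment}
\int_{S^{n-1}}F(u\cdot v)\,v\,d\sigma(v)=c_F\,u.
\end{equation}
Indeed, the left side is fixed by all rotations fixing $u$, so it is a multiple of $u$. The factor $c_F=\int F(u\cdot v)(u\cdot v)\,d\sigma(v)$ does not depend on $u$. For $F(t)=t$ it equals $1/n$.

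We use the following standard facts; see \cite[Sections 1.7, 1.8, 4.2, 8.1, 8.2]{Sch14}. Let $\Q$ be the set of finite nonnegative Borel measures $\mu$ on $S^{n-1}$ that satisfy $\int u\,d\mu(u)=o$ and are not concentrated on a great subsphere. It is closed under addition and under multiplication by positive numbers.

\begin{enumerate}
\item[(A)] (Minkowski's theorem.) The map $K\mapsto S_{n-1}(K,\cdot)$ is a bijection from $[\K^n_0]$ onto $\Q$. It intertwines rotations and is homogeneous of degree $n-1$.

\item[(B)] The polytopes in $\K_0^n$ are dense in $\K^n$. If $K_m\to K$ in $\K^n$, then $S_{n-1}(K_m,\cdot)\to S_{n-1}(K,\cdot)$ weakly.

\item[(C)] If $L_m\in\K^n$ and $h(L_m,\cdot)$ converges pointwise to a finite function, then the limit is the support function of some $L\in\K^n$, and $L_m\to L$.

\item[(D)] Every $L\in\K^n$ contains its Steiner point $s(L)=n\int h(L,v)\,v\,d\sigma(v)$. (By the divergence theorem, $s(L)$ is the mean over the unit ball of the gradient of $h(L,\cdot)$, which exists and lies in $L$ almost everywhere.)
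\end{enumerate}

\section{Representation of Blaschke-Minkowski Homomorphisms}

Let $\Phi$ be a Blaschke-Minkowski homomorphism. By (A), the formula
\[T\,S_{n-1}(K,\cdot)=h(\Phi K,\cdot),\qquad K\in\K_0^n,\]
defines a map $T$ from $\Q$ to the continuous functions on $S^{n-1}$. It is additive and intertwines rotations. Moreover, $T(a\mu)=aT\mu$ for $a>0$. For rational $a$ this follows from additivity. It extends to real $a$ because $aS_{n-1}(K,\cdot)=S_{n-1}(a^{1/(n-1)}K,\cdot)$ and $\Phi$ is continuous.

For $u\in S^{n-1}$, consider the nonnegative measure
\[\mu_u=\delta_u+n(1-u\cdot v)\,d\sigma(v).\]
Its support is the whole sphere, and $\int v\,d\mu_u(v)=u-u=o$ by (\ref{moment}). Hence $\mu_u\in\Q$. Also $n\sigma\in\Q$, and we define
\begin{equation}\label{defg}
g=T\mu_e-T(n\sigma).
\end{equation}

\begin{lemma}\label{poly}
The function $g$ belongs to $\Z$, and $h(\Phi P,\cdot)=S_{n-1}(P,\cdot)\ast g$ for every polytope $P\in\K_0^n$.
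\end{lemma}

\noindent{\it Proof}: As a difference of support functions, $g$ is continuous. Since $\vartheta\mu_e=\mu_{\vartheta e}$ and $\vartheta\sigma=\sigma$, we have $\vartheta g=T\mu_{\vartheta e}-T(n\sigma)$ for all $\vartheta\in SO(n)$. Thus $g$ is zonal, and choosing $\vartheta$ with $\vartheta e=u$ gives
\begin{equation}\label{kernel}
T\mu_u(v)-T(n\sigma)(v)=\Lambda g(u\cdot v),\qquad u,v\in S^{n-1}.
\end{equation}
Let the facets of $P$ have outer unit normals $u_i$ and areas $a_i$. Then $S_{n-1}(P,\cdot)=\sum_i a_i\delta_{u_i}$ and $\sum_i a_iu_i=o$. The linear parts of the densities therefore cancel in the sum $\sum_i a_i\mu_{u_i}$, and we obtain
\begin{equation}\label{key}
S_{n-1}(P,\cdot)+\sum_i a_i\,n\sigma=\sum_i a_i\,\mu_{u_i}.
\end{equation}
Both sides are positive combinations of elements of $\Q$. Applying $T$ and using (\ref{kernel}), we get
\[h(\Phi P,v)=\sum_i a_i\,\Lambda g(u_i\cdot v)=(S_{n-1}(P,\cdot)\ast g)(v).\tag*{$\blacksquare$}\]

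The second lemma accounts for both weak positivity and uniqueness.

\begin{lemma}\label{cone}
Let $f\in\Z$ satisfy $(S_{n-1}(K,\cdot)\ast f)(e)\ge0$ for all $K\in\K_0^n$. Then $f$ is weakly positive. If equality holds for all $K\in\K^n_0$, then $f$ is linear.
\end{lemma}

\noindent{\it Proof}: Put $F=\Lambda f$ and let $-1<p<0<q<1$. Let $K$ be the union of two right circular cones, one on each side of $e^\perp$, whose common base is a ball in $e^\perp$ of $(n-1)$-dimensional volume $1$. Choose their heights so that the outer unit normals $u$ of the two lateral surfaces satisfy $e\cdot u=q$ and $e\cdot u=p$, respectively. Each of these surfaces projects bijectively onto the base, so their areas are $1/q$ and $-1/p$. Hence
\begin{equation}\label{slopes}
0\le(S_{n-1}(K,\cdot)\ast f)(e)=\frac{F(q)}{q}-\frac{F(p)}{p}.
\end{equation}
Consequently, there is a $c\in\R$ with $F(p)/p\le c\le F(q)/q$ for all such $p$ and $q$. This means $F(t)\ge ct$ for $0<|t|<1$, and by continuity for all $t\in[-1,1]$. Thus $f(v)-c\,e\cdot v\ge0$ on $S^{n-1}$. If equality always holds in (\ref{slopes}), then $F(p)/p=c=F(q)/q$ throughout, and $f(v)=c\,e\cdot v$. \hfill$\blacksquare$

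\vspace{0.5cm}\noindent PROOF OF THEOREM \ref{main}: Let $g$ be given by (\ref{defg}). For $K\in\K^n$, choose polytopes $P_m\in\K_0^n$ with $P_m\to K$. By Lemma \ref{poly} and (B), the functions $h(\Phi P_m,\cdot)$ converge pointwise to $S_{n-1}(K,\cdot)\ast g$. By (C), this limit is the support function of a convex body. If $K\in\K_0^n$, that body is $\Phi K$, since $\Phi$ is continuous. So (\ref{rep}) holds on $\K_0^n$ and defines an extension of $\Phi$ to $\K^n$. The extension is continuous by (B) and (C), and it is the only continuous one because $\K_0^n$ is dense.

For $K\in\K_0^n$, Fubini's theorem, (\ref{rep}) and (\ref{moment}) give
\[s(\Phi K)=n\,c_{\Lambda g}\int_{S^{n-1}}u\,dS_{n-1}(K,u)=o.\]
By (D), $o\in\Phi K$, and so $(S_{n-1}(K,\cdot)\ast g)(e)=h(\Phi K,e)\ge0$. Lemma \ref{cone} shows that $g$ is weakly positive.

If $\tilde g\in\Z$ also satisfies (\ref{rep}), then $\tilde g-g$ is linear by the second part of Lemma \ref{cone}. Conversely, adding a multiple of $v\mapsto e\cdot v$ to $g$ does not affect (\ref{rep}), since $\int u\,dS_{n-1}(K,u)=o$. \hfill$\blacksquare$

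\vspace{0.5cm}
The argument applies to Blaschke additive maps, as in the statement of Theorem \ref{main}. The separate fact that every continuous, translation invariant, rotation intertwining Minkowski valuation of degree $n-1$ is Blaschke additive follows from McMullen's theorem (see \cite{SS06}). It is neither used nor reproved here.

\end{document}
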